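\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{Entropy balance and statistical equilibrium in shell models of turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The 2d like GOY shell model is considered with viscosity, drag and a random force. Simulations indicate that the cascade gives way to statistical equilibrium when the spectral ratio of enstrophy to energy, $k^\alpha$, has $\alpha>2$. Here this equilibrium is derived from the equations of motion for every $\alpha>2$, uniformly in the number of shells. The main estimate says that, up to logarithms, viscosity cannot remove entropy from the inertial range faster than the inverse eddy turnover time at the dissipation scale. When two neighboring shells are coupled to heat baths, the stationary state converges to the Gaussian energy--enstrophy equilibrium as viscosity, drag and background noise are removed. The enstrophy dissipation in the absence of drag is at most $\nu^{(\alpha-2)/(\alpha+2)}$, up to logarithms. With a weak scale invariant bath this rate is attained, and equipartition extends to within a logarithmic factor of the dissipation scale, which is impossible for $\alpha<2$.
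\end{abstract}
\maketitle

A turbulent flow can be described statistically in two quite different ways. In a cascade, an inviscid invariant passes through the inertial range at a rate independent of the viscosity. In an absolute equilibrium, the invariants are shared among the modes according to a Gibbs distribution \cite{Kraichnan}. The second description belongs naturally to a truncated inviscid system. A viscous system has a sink at large wavenumbers, and it is not clear that any part of it can stay in equilibrium.

The 2d like GOY models \cite{GOY} appear to show both kinds of behavior. If the enstrophy at wavenumber $k$ is $k^\alpha$ times the energy, a cascade gives $\av{|u|}\sim k^{-(\alpha+1)/3}$, while equipartition gives $\av{|u|}\sim k^{-\alpha/2}$. Aurell et al.\ \cite{Aurell} argued that the case $\alpha=2$, where the two agree, is a quasi-equilibrium. Ditlevsen and Mogensen \cite{DM} and Ditlevsen \cite{D98} found numerically a cascade for $\alpha<2$ and equipartition for $\alpha>2$. Their explanation was that for $\alpha>2$ the small scales are the slow ones, so that equilibration outruns dissipation. This picture has since been developed by simulation and modeling \cite{Gilbert,D12,Tuteri}. On the rigorous side, Bessaih and Ferrario \cite{BF} constructed solutions with Gibbs statistics for inviscid shell models, and for viscous ones in which noise balances the viscosity on every shell. In those settings the Gibbs measure is exactly invariant and there is no uncompensated sink.

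This note proves that equilibrium is established in the presence of the sink, over the whole range $\alpha>2$ found in \cite{DM,D98}. The time scale argument of those papers is turned into an inequality for the entropy. No closure, scaling hypothesis or ergodic hypothesis is used. The force is white in time, whereas that of \cite{DM,D98} is constant, and it includes a background noise on all shells, which may be weaker than any power of the viscosity.

The model has wavenumbers $k_n=\lambda^n$, $\lambda>1$, and complex velocities $u_1,\dots,u_N$, with $u_n=0$ for other $n$. They obey
\begin{align}
du_n&=(B_n(u)-g_nu_n)\,dt+\sqrt{2f_n}\,dW_n,\qquad g_n=\nu k_n^2+a_n,\label{dyn}\\
B_n(u)&=ik_n\Big(u_{n+2}u_{n+1}-\frac{\epsilon}{\lambda}u_{n+1}u_{n-1}+\frac{\epsilon-1}{\lambda^2}u_{n-1}u_{n-2}\Big)^*.\nonumber
\end{align}
Here $\epsilon=1+\lambda^{-\alpha}$ with $\alpha>0$, the drag is $a_n\ge0$, and the $W_n$ are independent complex Brownian motions with $\av{|W_n(t)|^2}=t$. The field $B$ preserves phase space volume, the energy $E=\sum|u_n|^2$ and the enstrophy $\Omega=\sum k_n^\alpha|u_n|^2$. Throughout it is assumed that $0<\nu,s\le1$ and
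\begin{equation}
\sum_n a_n\le A,\qquad \sum_n k_n^\alpha f_n\le A,\qquad f_n\ge sk_n^{-K}\ \text{ with equality for } n>n_f,\label{ass}
\end{equation}
where $A$, $n_f$ and $K>\alpha$ are fixed. The letters $C,c$ denote positive constants, which may change from line to line. They depend on the fixed parameters, but not on $N$, $\nu$ or $s$.

Each shell is regarded as a real plane with gradient $\nabla_n$. The generator of (\ref{dyn}) is
\[
{\cal L}=\sum_n\big[(B_n-g_nu_n)\cdot\nabla_n+\tfrac12f_n\nabla_n^2\big].
\]
It is elliptic, and all powers of $E$ are Lyapunov functions. Hence there is a unique stationary law, and all its moments are finite. Interior elliptic estimates on balls of radius $(1+|u|)^{-2}$ then show that its density decays faster than any power, so its marginal densities are bounded. Brackets denote averages for the stationary process, defined for all real times. Write
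\[
e_n=\av{|u_n|^2},\qquad \eta=\nu\sum_nk_n^{2+\alpha}e_n,
\]
so that $\eta$ is the viscous dissipation of $\Omega/2$. The two conservation laws give
\begin{equation}
\sum_n w_ng_ne_n=\sum_n w_nf_n\qquad\text{for } w_n=1\text{ and for } w_n=k_n^\alpha.\label{bal}
\end{equation}
In particular $\eta\le A$ and $\av{\Omega}\le A/\nu$. Since ${\cal L}\Omega^2\le-4\nu\Omega^2+8A\Omega$, we also have
\begin{equation}
\av{E^2}\le\av{\Omega^2}\le2A^2/\nu^2.\label{mom}
\end{equation}

The absolute equilibrium $G$ is the law of independent centered complex Gaussians with variances
\begin{equation}
\theta_n=\frac1{\beta_0+\beta k_n^\alpha},\qquad\beta>0,\quad\beta_0>-\beta k_1^\alpha.\label{theta}
\end{equation}
On this spectrum the inverse eddy turnover time is of order $k^{1-\alpha/2}$. It meets the viscous rate $\nu k^2$ at the wavenumber $k_d$, where both equal $\omega$:
\[
k_d=\nu^{-2/(\alpha+2)},\qquad \omega=\nu^{(\alpha-2)/(\alpha+2)}.
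\]
Thus $\omega$ vanishes with $\nu$ exactly when $\alpha>2$. Logarithmic factors are expressed through $\Lambda=2+\log(1/\nu s)$.

\medskip\noindent{\bf Theorem 1.} {\it Let $\alpha>2$. Fix $\beta_0,\beta$ as in (\ref{theta}), a shell $n_0$, and rates $\gamma_n$ which are positive for $n=n_0,n_0+1$ and zero otherwise. Take
\[
a_n=\gamma_n+\nu'k_n^{-2},\qquad f_n=\gamma_n\theta_n+sk_n^{-K},\qquad 0\le\nu'\le1.
\]
There is a constant $C_0$, independent of $N,\nu,\nu',s$, such that the following hold with $\Delta=s+\Lambda^{C_0}\omega$.

(a) For small $\nu$ and all $N>n_0$, $\eta\le C_0(\nu'+\Delta)$.

(b) Along any sequence with $N\to\infty$, $\nu'\to0$ and $\Delta/\nu'\to0$, the stationary law converges weakly on $\ell^2$ to $G$. For every shell $n$ and $0<q\le2$,}
\begin{equation}
\av{|u_n|^q}\longrightarrow\Gamma(1+q/2)\,(\beta_0+\beta k_n^\alpha)^{-q/2}.\label{spec}
\end{equation}

The drag $\nu'k_n^{-2}$ is the one used in \cite{DM,D98}, and (\ref{spec}) with $q=1$ gives the slope $\alpha/2$ measured there. One may take $s$ to be any positive power of $\nu$, and let $\nu\to0$ before $\nu'\to0$. The number of shells may grow arbitrarily fast, so the equilibrium is not caused by truncation. Since $s\ll\nu'$, all shells but two are thermalized by the nonlinear term alone. The baths need no tuning: for $n_0=1$, every pair $\theta_1>\theta_2>0$ has the form (\ref{theta}).

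The proof rests on the entropy balance. For a nonnegative density $\rho$ define the Fisher information of shell $n$,
\begin{equation}
J_n(\rho)=\frac14\int\frac{|\nabla_n\rho|^2}{\rho}=\sup_h\Big\{-\int\rho\,(\nabla_n\cdot h+|h|^2)\Big\},\label{fisher}
\end{equation}
where $h$ runs over smooth bounded fields with bounded derivatives. The second form shows that $J_n$ is subadditive in $\rho$, and that it does not increase when other shells are integrated out.

The full stationary density satisfies $\sum f_nJ_n=\sum g_n$, which equates the entropy supplied by the noise to the contraction of phase space; see Bedrossian, Blumenthal and Punshon-Smith \cite{BBP}. The right side grows like $\nu k_N^2$, so this identity gives nothing as $N\to\infty$. For the large scales alone, the balance contains an exchange of information with the small scales, which has been studied by Tanogami and Araki \cite{TA}. The next result bounds the total loss of entropy by a time scale. It holds for all $\alpha>0$ and for any force satisfying (\ref{ass}).

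\medskip\noindent{\bf Theorem 2.} {\it Let $k_*\ge k_{n_f+1}$ satisfy $\eta\le\nu^3k_*^{4+\alpha}$ and $s\le\nu^3k_*^{4+K}$. Let $\rho^{(m)}$ be the stationary density of $(u_1,\dots,u_m)$, where $m\le N$ and $k_m<k_*$. Then}
\begin{equation}
\sum_{n\le m}f_nJ_n(\rho^{(m)})\le\sum_na_n+C(\Lambda+\log k_*)^C\,\nu k_*^2.\label{main}
\end{equation}

The smallest $k_*$ allowed by the condition on $\eta$ is the Kolmogorov wavenumber, and $\nu k_*^2$ is then the inverse Kolmogorov time. The idea is to cut the chain at a shell where the nonlinear coupling is weaker than the background noise. Rare bursts can penetrate any fixed cut, so its position is made to depend on the recent history of the flow. Two lemmas are needed.

For $M\le N$ let $x=(u_1,\dots,u_M)$. Write the drift of $x$ as $V(x)+b$, where $V$ is the drift of the model truncated at $M$. If $M=N$, then $b=0$. Otherwise $b$ acts on shells $M-1$ and $M$ only, and
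\begin{equation}
|b|\le Ck_M\sum_{n=M-1}^{M+2}|u_n|^2.\label{b}
\end{equation}
Put $c_n=1/2$ if $M<N$ and $n\in\{M-1,M\}$, and $c_n=1$ otherwise.

\medskip\noindent{\bf Lemma 1.} {\it Suppose $M=N$ or $M>n_f+1$. Let $\chi(t)\in[0,1]$ be adapted, continuously differentiable and jointly stationary with $u$, with $\av{\dot\chi^2}<\infty$. Define $\rho$ by $\int\rho\varphi=\av{\chi\varphi(x)}$ for all bounded $\varphi$. Then}
\begin{equation}
\sum_{n\le M}c_nf_nJ_n(\rho)\le\av{\chi}\sum_{n\le M}g_n+\frac{\av{\chi|b|^2}}{2f_M}+\frac12\av{|\dot\chi\log\rho(x)|}.\label{loc}
\end{equation}

\noindent{\it Proof.} Note that $\dot\chi=0$ where $\chi=0$, and that $\rho(x)>0$ almost surely where $\chi>0$. We may assume that the last average is finite. It\^o's formula gives, for smooth compactly supported $\varphi$,
\[
\Big\langle\chi(V+b)\cdot\nabla\varphi+\frac\chi2\sum_{n\le M}f_n\nabla_n^2\varphi+\dot\chi\varphi\Big\rangle=0.
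\]
The density $\rho^{(M)}$ is bounded and $\rho\le\rho^{(M)}$. Therefore $\rho$ and $V\rho$ are in $L^2$, as are the densities in $x$ obtained with the weights $\chi b$ and $\dot\chi$. By Fourier transformation the equation gives $\rho\in H^1$, and it extends to $\varphi\in H^1$.

As in the regularity theory of invariant measures \cite{BR}, we test with a logarithm, $\varphi=\log(1+\rho/\delta)$, $0<\delta<1$. Since $\av{\dot\chi}=0$,
\[
\sum_{n\le M}\frac{f_n}2\int\frac{|\nabla_n\rho|^2}{\rho+\delta}
=\int V\cdot\nabla(\rho-\delta\varphi)+\av{\chi b\cdot\nabla\varphi}+\av{\dot\chi\log(\rho+\delta)}.
\]
We have $\nabla\cdot V=-2\sum_{n\le M}g_n$ and $0\le\rho-\delta\varphi\le\rho$. So the first term on the right is at most $2\av{\chi}\sum_{n\le M}g_n$. In the second term use
\[
b_n\cdot\nabla_n\varphi\le\frac{f_n}4|\nabla_n\varphi|^2+\frac{|b_n|^2}{f_n},\qquad
\av{\chi|\nabla_n\varphi|^2}\le\int\frac{|\nabla_n\rho|^2}{\rho+\delta},
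\]
for the shells on which $b$ acts, where $f_n\ge f_M$. Move the gradient terms to the left and let $\delta\to0$. Monotone convergence applies on the left. Dominated convergence applies on the right, because $|\log(\rho+\delta)|\le|\log\rho|+\log2$. $\square$

\medskip
The second lemma finds a place for the cut. Let $j_0$ be the first index with $k_{j_0}\ge k_*$. For $j\ge j_0$ put
\[
r_j=\frac{k_*}{k_j}\le1,\qquad \sigma_j^2=\frac{s}{\nu^3k_j^{4+K}}\le r_j^{4+K},\qquad\Lambda_j=\Lambda+\log k_j.
\]
Let $L_j$ be the least integer $L\ge1$ with $2^{-2^L}\le\sigma_j$, and set
\[
\kappa_j=2^{-L_j}\nu k_j^2,\qquad M_j=\min(N,\,j+2L_j+3).
\]
Since $2^{L_j}\le C\Lambda_j$,
\begin{equation}
\nu k_j^2\le C\Lambda_j\kappa_j,\qquad k_{M_j}\le C\Lambda_j^Ck_j,\qquad M_j\le C\Lambda_j.\label{sizes}
\end{equation}
Let $v_n$ be the stationary Gaussian solution of (\ref{dyn}) with $B$ omitted and the same noise, and $v_n=0$ for $n>N$. For $n\ge j_0$,
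\begin{equation}
u_n(t)-v_n(t)=\int_{-\infty}^te^{-g_n(t-t')}B_n(u(t'))\,dt',\qquad\av{|v_n|^2}\le(\nu k_n\sigma_n)^2,\label{duh}
\end{equation}
where $B_n$ is understood to be zero for $n>N$. With a constant $C_1\ge1$ fixed below, define
\[
R_j=\frac{32C_1}\nu\sum_{n\ge j}\Big(|u_n|^2+\frac{|v_n|^2}{\sigma_j}\Big),\qquad
Y_j(t)=\int_{-\infty}^te^{-\kappa_j(t-t')}R_j(t')\,dt'.
\]
The variable $Y_j$ measures the recent activity beyond shell $j$.

\medskip\noindent{\bf Lemma 2.} {\it For a suitable $C_1$, the cut at $M=M_j$ satisfies}
\begin{equation}
\av{|b|^2\,1_{Y_j\le2}}/f_M\le C\Lambda_j^C\,\nu k_j^2\sigma_j^2.\label{quiet}
\end{equation}

\noindent{\it Proof.} We may assume $M<N$. Work at time zero and drop the index $j$ on $L,\kappa,\sigma$. For $0\le l\le L$ put
\[
z_l=\frac1\nu\int_{-\infty}^0e^{2^l\kappa t}\sum_{n\ge j+2l}|u_n|^2\,dt,\qquad
y=\frac1\nu\int_{-\infty}^0e^{\kappa t}\sum_{n\ge j}|v_n|^2\,dt.
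\]
If $l<L$ and $n\ge j$, then $2^l\kappa\le g_n/2$. Young's convolution inequality applied to (\ref{duh}) gives, with norms on $(-\infty,0)$,
\[
\big\|e^{2^l\kappa t}(u_n-v_n)\big\|_{L^2}^2\le\frac1{\nu k_n^2}\big\|e^{2^l\kappa t}B_n\big\|_{L^1}^2.
\]
Insert $|B_n|\le Ck_n\sum_{|n'-n|\le2}|u_{n'}|^2$ and sum over $n\ge j+2l+2$. The result is
\[
z_{l+1}\le C_1z_l^2+2y,
\]
with $C_1\ge1$ depending only on $\lambda$ and $\epsilon$. This fixes $C_1$.

On the event $Y_j\le2$ we have $C_1z_0\le1/4$ and $2C_1y\le\sigma/8$. Hence $C_1z_{l+1}\le\max\{2(C_1z_l)^2,\sigma/4\}$, and by induction
\[
C_1z_l\le\max\{2^{-2^l}/2,\ \sigma/4\}.
\]
In particular $z_L\le\sigma$. For $n\ge j+2L+2=M-1$ we have $g_n\ge2^L\kappa$, so (\ref{duh}) gives
\[
|u_n(0)-v_n(0)|\le C\nu k_nz_L\le C\nu k_n\sigma.
\]
The Gaussian part has $\av{|v_n|^4}\le2(\nu k_n\sigma)^4$. By (\ref{b}), $\av{|b|^21_{Y_j\le2}}\le C\nu^4k_M^6\sigma^4$. Divide by $f_M=\nu^3k_M^4\sigma^2(k_j/k_M)^{4+K}$ and use (\ref{sizes}). $\square$

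\medskip\noindent{\it Proof of Theorem 2.} The definition of $\eta$ gives $\sum_{n\ge j}e_n\le\eta/(\nu k_j^{2+\alpha})$. Together with (\ref{duh}), (\ref{mom}) and $K>\alpha$, this yields
\begin{equation}
\av{R_j}\le C\nu k_*^2\,(r_j^{2+\alpha}+r_j^{K/2})\le C\nu k_*^2r_j^{\alpha/2},\qquad
\av{R_j^2}^{1/2}\le C\nu^{-2}k_j^{-\alpha/2}.\label{R}
\end{equation}
Now $\dot Y_j=R_j-\kappa_jY_j$, and $\kappa_jY_j$ is a time average of $R_j$. Thus $|\dot Y_j|$ obeys the same two bounds.

Choose a smooth $\psi$ with values in $[0,1]$, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$, such that $|\psi'|\le C\min(\psi,1-\psi)^{1/2}$. The squared cosine of a suitable smooth function will do. Define
\[
\chi_{j_0}=\prod_{i\ge j_0}\psi(Y_i),\qquad
\chi_j=(1-\psi(Y_{j-1}))\prod_{i\ge j}\psi(Y_i)\quad(j>j_0).
\]
Since $Y_i=0$ for $i>N$, only finitely many $\chi_j$ are nonzero, and their sum telescopes to 1. We apply Lemma 1 with $\chi=\chi_j$ and $M=M_j$, call the density $\rho_j$, and estimate the three terms in (\ref{loc}).

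{\it First term.} For $j>j_0$ we have $\av{\chi_j}\le\av{Y_{j-1}}=\av{R_{j-1}}/\kappa_{j-1}$. For $j=j_0$ we have $k_j\le\lambda k_*$. In both cases (\ref{sizes}) and (\ref{R}) give
\[
\av{\chi_j}\sum_{n\le M}g_n\le\av{\chi_j}\sum_na_n+C\Lambda_j^C\nu k_*^2r_j^{\alpha/2}.
\]

{\it Second term.} The weight $\chi_j$ vanishes unless $Y_j\le2$. By Lemma 2 this term is at most $C\Lambda_j^C\nu k_*^2r_j^{2+K}$.

{\it Third term.} Put $d=2M$ and $S=|\log\rho_j(x)|$. We first show that
\begin{equation}
\av{\chi_je^{S/2d}}\le e^{C\Lambda_j}.\label{log}
\end{equation}
Lemma 1 with $\chi=1$, combined with (\ref{ass}), (\ref{mom}) and (\ref{b}), gives the crude bound
\[
\|\nabla\rho^{(M)}\|_{L^1}^2\le4\sum_{n\le M}J_n(\rho^{(M)})\le e^{C\Lambda_j}.
\]
The Sobolev inequality $\|\rho\|_{L^{d/(d-1)}}\le\|\nabla\rho\|_{L^1}$, whose constant is independent of $d$, then gives $\av{\rho^{(M)}(x)^{1/(d-1)}}\le e^{C\Lambda_j}$. As $\rho_j\le\rho^{(M)}$, this controls the part of (\ref{log}) where $\rho_j\ge1$. The other part is bounded by H\"older's inequality:
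\[
\int\rho_j^{1-1/2d}\le\Big(\int(1+|x|)\rho_j\Big)^{1-1/2d}\Big(\int(1+|x|)^{1-2d}\,dx\Big)^{1/2d}\le C\nu^{-1/2}.
\]
Here the last integral is at most the volume of the unit ball in $\mathbb R^d$, which is bounded in $d$. This proves (\ref{log}).

The choice of $\psi$ gives $|\dot\chi_j|\le\chi_j^{1/2}U$, where $U=C\sum_{i\ge\max(j-1,j_0)}|\dot Y_i|$. By (\ref{R}), $\av U\le C\nu k_*^2r_j^{\alpha/2}$ and $\av{U^2}\le C\nu^{-4}$. For any $T>0$ we have $S^21_{S>T}\le32d^2e^{S/2d}e^{-T/4d}$. Splitting at $S=T$ and using the Cauchy--Schwarz inequality,
\[
\av{|\dot\chi_j|S}\le T\av U+C\nu^{-2}d\,e^{C\Lambda_j-T/8d}.
\]
Take $T$ to be a sufficiently large constant times $d\Lambda_j$, so that $T\le C\Lambda_j^2$. The last term is then at most $e^{-\Lambda_j}\le\nu/k_j$. Enlarging the constant, it is at most $\nu k_j^{-\alpha/2}\le\nu k_*^2r_j^{\alpha/2}$.

Since $m<j_0$, we have $c_n=1$ for $n\le m$. The three estimates therefore give
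\[
\sum_{n\le m}f_nJ_n(\rho_j)\le\av{\chi_j}\sum_na_n+C\Lambda_j^C\nu k_*^2r_j^{\alpha/2}.
\]
The marginals of the $\rho_j$ on the first $m$ shells add up to $\rho^{(m)}$, so $J_n(\rho^{(m)})\le\sum_jJ_n(\rho_j)$ by (\ref{fisher}). The $r_j$ decrease geometrically, and $\Lambda_j=\Lambda+\log k_*+\log(1/r_j)$. Summing over $j$ proves (\ref{main}). $\square$

\medskip
Theorem 2 can now be combined with the conservation laws. Let $\alpha>2$, and suppose that part of the drag and force forms a heat bath, in the sense that $0\le\gamma_n\le a_n$ and $\gamma_n\theta_n\le f_n$. Let $m\le N$ be the last shell with $k_m<k_d$, and write $\rho=\rho^{(m)}$. The distance of shell $n$ from equilibrium is measured by
\begin{equation}
F_n=\frac{\theta_n}4\int\Big|\nabla_n\log\rho+\frac{2u_n}{\theta_n}\Big|^2\rho=\theta_nJ_n(\rho)-2+\frac{e_n}{\theta_n}\ \ge0.\label{F}
\end{equation}
Put $s'=0$ if $s\le\nu^3k_d^{4+K}$, and $s'=s$ otherwise. For small $\nu$ the choice
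\[
k_*=\max\big\{k_d,\ ((\eta+s')/\nu^3)^{1/(4+\alpha)}\big\}
\]
is allowed in Theorem 2. It has $\log k_*\le C\Lambda$ and
\[
\nu k_*^2\le\omega+\omega^{(\alpha+2)/(\alpha+4)}(\eta+s')^{2/(\alpha+4)}.
\]
Fix $c>0$ such that $1/\theta_n\ge2ck_n^\alpha$ for all $n$. By Young's inequality the last term of (\ref{main}) is at most $c(\eta+s')+C\Lambda^C\omega$. Moreover (\ref{bal}) holds with $w_n=1/\theta_n$, and so
\[
\sum_n\gamma_n\frac{e_n}{\theta_n}+\sum_n(a_n-\gamma_n)\frac{e_n}{\theta_n}+2c\eta\le\sum_n\frac{f_n}{\theta_n}.
\]
Adding this to (\ref{main}) and using (\ref{F}), we obtain
\begin{equation}
\begin{split}
\sum_{n\le m}\gamma_nF_n+\sum_n(a_n-\gamma_n)\frac{e_n}{\theta_n}+c\eta
\le{}&\sum_n(a_n-\gamma_n)+\sum_n\Big(\frac{f_n}{\theta_n}-\gamma_n\Big)\\
&+2\sum_{m<n\le N}\gamma_n+cs'+C\Lambda^C\omega.
\end{split}\label{law}
\end{equation}

\noindent{\it Proof of Theorem 1.} For small $\nu$ we have $m\ge n_0+1$, and (\ref{law}) becomes
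\begin{equation}
\sum_{n=n_0}^{n_0+1}\gamma_nF_n+\nu'\sum_nk_n^{-2}\frac{e_n}{\theta_n}+c\eta\le\nu'\sum_{n=1}^\infty k_n^{-2}+C\Delta.\label{two}
\end{equation}
This proves (a), after enlarging $C_0$ if necessary.

Along a sequence as in (b), it follows that $\eta$, $F_{n_0}$ and $F_{n_0+1}$ tend to zero, and that $\sum k_n^{\alpha-2}e_n$ is bounded. Since $\alpha>2$, the laws are tight on $\ell^2$. Let $\mu$ be a limit point. We identify it by commutators, an idea used for Hamiltonian systems with noise in \cite{FFL}. The use of double brackets of a quadratic field is familiar from \cite{EM}.

Let $\cal A$ consist of the functions $\varphi=\Phi(u_1,\dots,u_l,E)$, where $l$ is arbitrary and $\Phi$ is smooth and vanishes for large $E$. These functions are bounded and continuous on $\ell^2$. Put $H=\sum|u_n|^2/\theta_n$. For a finitely supported vector $h$ define
\[
D_h\varphi=\partial_h\varphi-\varphi\,\partial_hH,\qquad X\varphi=\sum_{n\le l}B_n\cdot\frac{\partial\Phi}{\partial u_n}.
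\]
Here $\partial_hH$ is a linear function of finitely many shells. Both operators map $\cal A$ into itself. Because $B$ conserves $E$, $X$ is differentiation along $B$. Call an operator $P:{\cal A}\to{\cal A}$ null if $\int P\varphi\,d\mu=0$ for all $\varphi\in\cal A$. Linear combinations and commutators of null operators are null.

First, $D_h$ is null if $h$ lies in a shell $n\in\{n_0,n_0+1\}$. Indeed, let $\varphi$ be a smooth compactly supported function of the first $l\ge n_0+1$ shells. Eventually $m\ge l$, and integration by parts gives
\[
|\av{D_h\varphi}|\le2|h|\,(F_n/\theta_n)^{1/2}\sup|\varphi|\to0.
\]
Thus $\int D_h\varphi\,d\mu=0$. For $\varphi\in\cal A$, replace $E$ by its partial sums and use bounded convergence.

Second, $X$ is null. Let ${\bf 1}_n$ be the unit vector of shell $n$. For $\varphi\in\cal A$ and large $N$,
\[
{\cal L}\varphi=X\varphi+\sum_{n=n_0}^{n_0+1}\frac{\gamma_n\theta_n}2\sum_{h={\bf 1}_n,\,i{\bf 1}_n}D_h\partial_h\varphi+O\Big(\nu+\nu'+s+\nu\sum_nk_n^2|u_n|^2\Big),
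\]
with a constant depending on $\varphi$. The left side has mean zero. The mean of the remainder tends to zero, since $\nu\sum k_n^2e_n\le\eta$. The other terms belong to $\cal A$, so we can pass to the limit, and the bath terms vanish by the first step.

On finitely supported sequences, $D_h=e^H\partial_he^{-H}$ and $X=e^H(B\cdot\nabla)e^{-H}$, since $B$ conserves $H$. Such sequences are dense, so on $\cal A$
\[
[D_{h'},[D_h,X]]=D_{Q(h,h')},\qquad Q(h,h')=\partial_h\partial_{h'}B.
\]
Hence the real vector space ${\cal V}=\{h:D_h\text{ is null}\}$ is closed under $Q$. With ${\bf 1}_0=0$ and $z,z'\in\mathbb C$,
\begin{align*}
Q(z{\bf 1}_n,z'{\bf 1}_{n+1})&=i(zz')^*\big(k_{n-1}{\bf 1}_{n-1}+(\epsilon-1)k_n{\bf 1}_{n+2}\big),\\
Q(z{\bf 1}_n,z'{\bf 1}_{n+2})&=-i(zz')^*\epsilon k_n{\bf 1}_{n+1}.
\end{align*}
Suppose that $\cal V$ contains shells $n$ and $n+1$. It then contains all the vectors in the first line. Pairing these with shell $n+1$ gives vectors supported on shells $n$ and $n+3$, with an arbitrary component on the latter. So $\cal V$ contains shell $n+3$. Pairing shells $n+1$ and $n+3$ gives shell $n+2$. The first line then gives shell $n-1$, if $n>1$. By induction $\cal V$ contains every shell.

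Now take $\varphi=\varphi_0(u_1,\dots,u_l)\psi(E/R)$, with $\varphi_0$ smooth and compactly supported, and let $R\to\infty$. This gives $\int D_h\varphi_0\,d\mu=0$ for every $h\in\mathbb C^l$. In other words, the marginal of $\mu$ on $\mathbb C^l$, multiplied by $\exp\sum_{n\le l}|u_n|^2/\theta_n$, has zero gradient as a distribution. Thus $\mu=G$.

Finally, weak convergence gives $\liminf e_n/\theta_n\ge1$ for every $n$, while (\ref{two}) gives
\[
\limsup\sum_nk_n^{-2}e_n/\theta_n\le\sum_{n=1}^\infty k_n^{-2}.
\]
By Fatou's lemma these are compatible only if $e_n\to\theta_n$ for each $n$. Therefore $|u_n|^2$ is uniformly integrable, and (\ref{spec}) follows. $\square$

\medskip
Theorem 1 concerns each fixed shell. If the drag itself is accompanied by thermal noise, the equilibrium can be followed to wavenumbers which grow as a power of $1/\nu$. In this case the force and the drag are held fixed, and only the viscosity varies.

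\medskip\noindent{\bf Theorem 3.} {\it Let $\alpha>2$ and $\beta_0=0$. Fix $p\ge\alpha/2-1$ and $0<\nu'\le\beta$, and take $a_n=\nu'k_n^{-p}$, $f_n=a_n\theta_n$. For small $\nu$, all $N$, and all $l\le N$ with $k_l<k_d$,
\begin{equation}
\eta\le|\log\nu|^C\omega,\qquad
\int\rho^{(l)}\log\frac{\rho^{(l)}}{G^{(l)}}+\sum_{n\le l}\frac{(e_n-\theta_n)^2}{e_n\theta_n}\le|\log\nu|^C\,\omega k_l^p,\label{range}
\end{equation}
where $G^{(l)}$ is the equilibrium density of the first $l$ shells. If $p=\alpha/2-1$, the last bound tends to zero uniformly for $k_l\le k_d|\log\nu|^{-C'}$, with $C'$ large enough. If in addition $k_N\ge k_d$, then}
\[
|\log\nu|^{-C}\,\nu^{(\alpha-2)/(\alpha+2)}\le\eta\le|\log\nu|^{C}\,\nu^{(\alpha-2)/(\alpha+2)}.
\]

\noindent{\it Proof.} Here $n_f=0$, $s=\nu'/\beta$ and $K=\alpha+p$, and constants may depend on the fixed $\nu'$. Since $\nu^3k_d^{4+K}=k_d^{p+1-\alpha/2}\ge1$, we have $s'=0$. Use (\ref{law}) with $\gamma_n=a_n$. The sum over $n>m$ is at most $Ck_d^{-p}\le C\omega$, so
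\[
\sum_{n\le m}a_nF_n+c\eta\le C\Lambda^C\omega.
\]
This bounds $\eta$, and it gives $\sum_{n\le l}F_n\le C\Lambda^C\omega k_l^p$. The Gaussian logarithmic Sobolev inequality \cite{Gross} states that the relative entropy in (\ref{range}) is at most $\sum_{n\le l}F_n$, evaluated for $\rho^{(l)}$. By (\ref{fisher}) this is at most the same sum for $\rho^{(m)}$.

The Cauchy--Schwarz inequality applied to $\int u_n\cdot\nabla_n\rho=-2$ gives the Cram\'er--Rao bound
\begin{equation}
e_nJ_n\ge1.\label{CR}
\end{equation}
Hence $F_n\ge(e_n-\theta_n)^2/(e_n\theta_n)$, which completes (\ref{range}).

For $p=\alpha/2-1$ we have $\omega k_l^p=(k_l/k_d)^p$, which gives the stated range. At the last shell $l$ of that range $e_l\ge\theta_l/2$ for small $\nu$. Then $\eta\ge\nu k_l^2/2\beta$, which is the lower bound. $\square$

\medskip
The drag of \cite{DM,D98} has $p=2$ and is covered for $2<\alpha\le6$. For $p=\alpha/2-1$ the bath acts at a fixed, arbitrarily small fraction of the eddy turnover rate, and this suffices to keep the inertial range in equilibrium almost up to $k_d$. No force with bounded enstrophy input can do so when $\alpha<2$. Indeed (\ref{bal}) gives $k_n^\alpha e_n\le A/(\nu k_n^2)$. For $k_n\ge k_d|\log\nu|^{-C'}$ this tends to zero, because $\nu k_d^2=\omega$ then diverges as a power of $\nu$. In this sense the threshold $\alpha=2$ cannot be lowered.

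Theorem 2 also excludes cascade scaling when there is no heat bath. Take the arrangement of \cite{D98} with a white force on one shell,
\[
a_n=\nu'k_n^{-2},\qquad f_n=f\delta_{n,n_0}+sk_n^{-K}.
\]
Let $f,\nu'>0$ be fixed, $N\ge n_0$, and $s$ any positive power of $\nu$. Since $\eta\le A$, we may choose $k_*=C\nu^{-3/(4+\alpha)}$. For $\alpha>2$ the last term of (\ref{main}) then vanishes as $\nu\to0$. Now $\sum a_n\le\nu'/(\lambda^2-1)$, so (\ref{main}), (\ref{CR}) and the energy balance (\ref{bal}) give, uniformly in $N$,
\begin{equation}
\liminf_{\nu\to0}e_{n_0}\ge\frac{(\lambda^2-1)f}{\nu'}\ge(1-\lambda^{-2})\limsup_{\nu\to0}e_1.\label{plain}
\end{equation}
A dual cascade would have $e_{n_0}\sim(f/k_{n_0})^{2/3}$, independent of the drag and much smaller than $e_1$. By (\ref{plain}) the forced shell instead holds at least a fixed fraction of the energy of the first shell, however far apart they are. Its energy also diverges when the drag is removed.

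In conclusion, the eddy turnover time at the dissipation scale limits the rate at which viscosity can drive the inertial range of the GOY model away from equilibrium. For $\alpha>2$ this time diverges as the viscosity vanishes. Heat baths on two shells then bring every shell to the Gibbs state, whose scaling exponents $\zeta(q)=\alpha q/2$ are linear in $q$. Some questions are not settled here. Convergence of the moments themselves has been shown only for $q\le2$, and the proof needs a random force with $s>0$. The estimates leave the borderline $\alpha=2$ open, and they do not establish the cascade observed for $\alpha<2$. That would require a lower bound on the enstrophy flux, which the entropy inequality does not supply in that range.

\end{document}
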